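\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{Optimal Degree Dependence for Learning Gaussian Graphical Models from Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long one stationary trajectory of Glauber dynamics must be observed in order to recover the graph of a Gaussian graphical model with $p$ nodes, maximum degree $d$ and minimum normalized edge strength $\kappa$. No bound on the condition number or the mixing time is assumed. The known lower bound of $\kappa^{-2}\log p$ updates per node does not involve $d$, whereas the known upper bounds are polynomial in $d$. We show that the correct dependence on the degree is $\sqrt d$. First, we prove a minimax lower bound of order $\sqrt d/\kappa$, up to logarithmic factors, by hiding an edge behind a rapidly relaxing direction that cannot be learned. Second, we propose a two-stage procedure which screens the candidate rows of the precision matrix and then corrects for multiplicity only over the survivors. It recovers the graph from $\min(d\kappa^{-2},\sqrt d\,\kappa^{-4})$ updates per node, again up to logarithmic factors. The bounds match for every fixed small $\kappa$, and also for every fixed $d$. In particular, a node may be updated far fewer times than it has neighbors, and a trajectory can be polynomially more informative than independent samples.
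\end{abstract}

\section{Introduction}

Let $\Theta$ be an unknown $p\times p$ positive definite matrix, with covariance $\Sigma=\Theta^{-1}$ and graph $E(\Theta)=\{\{i,j\}:i\ne j,\ \Theta_{ij}\neq0\}$. Suppose that we observe one trajectory $X(t)$ of the Glauber dynamics for $N(0,\Sigma)$. Each coordinate carries an independent Poisson clock of rate one. When the clock of $i$ rings, the coordinate is resampled as
$$
X_i\leftarrow-\sum_{j\ne i}\frac{\Theta_{ij}}{\Theta_{ii}}X_j+\sigma_i\xi,\qquad \sigma_i=\Theta_{ii}^{-1/2},
$$
where $\xi$ is a fresh standard normal variable. Thus $T$ units of time contain about $T$ updates per node. Unless stated otherwise, $X(0)\sim N(0,\Sigma)$. The parameter space is
$$
\cG(p,d,\kappa)=\Big\{\Theta\succ0:\ E(\Theta)\text{ has maximum degree at most }d,\ \ \sigma_i\sigma_j|\Theta_{ij}|\ge\kappa\text{ on }E(\Theta)\Big\},
$$
with $1\le d<p$. We write $T^*(p,d,\kappa)$ for the infimum of the times $T$ such that some estimator based on $(X(t))_{t\le T}$ equals $E(\Theta)$ with probability at least $3/4$, for every $\Theta\in\cG(p,d,\kappa)$.

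For independent samples, this parameter space has been studied by \cite{wwr}, \cite{mvl} and \cite{kkmm}, among others. Learning from Glauber dynamics was introduced for Ising models by \cite{bgs}, and \cite{gmm} showed that dynamics can remove computational barriers that arise with independent samples.

The Gaussian problem was taken up by \cite{trd}. Recently, \cite{swmm} gave a polynomial-time algorithm whose trajectory length does not depend on the mixing time, and \cite{td} gave mixing-free procedures with the optimal dependence on $\kappa$. The lower bound in this literature is of order $\kappa^{-2}\log p$ and is free of $d$. To our knowledge, every upper bound for $\cG(p,d,\kappa)$ grows at least linearly in $d$. This leaves open whether the degree has to enter $T^*$ at all and, if so, with which exponent.

In this paper, we show that it does enter and that the exponent is $1/2$. The difficulty for the upper bound is visible from a parameter count. The updates of node $i$ form a regression with about $T$ observations and up to $d$ nonzero coefficients. When $T\ll d$, many false neighborhoods fit these observations exactly.

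We get around this with a two-stage construction that resembles the sparse confidence sets of \cite{nc}. In the normal mean model, they first construct a random set that contains the true support and rejects each null coordinate with a prescribed probability. They then apply a Bonferroni correction, which becomes cheaper when the first stage lets few nulls through. We screen entire candidate rows of $\Theta$ in place of single coordinates. Our random set has the following two properties.
\begin{itemize}
\item It contains the true row with high probability.
\item It rejects each implausible row with probability at least $1-e^{-Cd\log p}$, even when $T\ll d$. This is possible because the first stage uses the updates of all the nodes, at a fine time scale.
\end{itemize}
At the resolution that we need, the survivors have entropy of order $\sqrt d$ in place of $d\log p$, up to powers of $\kappa$ and logarithms. The few updates of node $i$ can pay for a Bonferroni correction of this size.

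Theorem \ref{thm:low} gives the minimax lower bound. Theorem \ref{thm:screen} describes the screening stage, and Theorem \ref{thm:up} shows that the resulting estimator recovers the graph. In Section \ref{sec:opt} we combine these results and state what remains open. All proofs are in Section \ref{sec:proof}.

Several standard techniques are used along the way. The screening bound is a small-ball argument in the sense of \cite{men}, and choosing among the points of a net by pairwise tests goes back to Le Cam; see \cite{birge}. Estimating the conditional variances in a preliminary step follows \cite{mvl} and \cite{swmm}. The lower bound uses a truncated second moment with a subcritical spike, as in \cite{omh}, together with the perturbed test function method of \cite{psv}.

We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, $\|\cdot\|$ for the Euclidean norm, $\|b\|_0$ for the number of nonzero entries, and $\|b\|_G^2=b^TGb$. The letters $c$ and $C$ denote positive absolute constants whose values may change. The \emph{schedule} is the list of the times and labels of the updates.

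\section{Graph Recovery from a Single Trajectory}

\subsection{Limits of graph recovery}

We begin with the negative result.

\begin{theorem}[Minimax lower bound]\label{thm:low}
There are absolute constants $c,C>0$ such that, for all $1\le d<p$ and $0<\kappa\le c$,
$$
T^*(p,d,\kappa)\ \ge\ c\left(\frac{\log p}{\kappa^2}+\frac{\sqrt d}{\kappa\,\log^C(ed)}\right).
$$
\end{theorem}

The first term is known, and we include its short proof for the stationary start. The second term is new. It comes from adding a hidden spike $ww^T$, with $\|w\|^2\approx\lambda$, to a known dense block on about $d$ nodes. Depending on one sign of $w$, the spike either cancels a certain entry of $\Theta$ or doubles it.

The other nodes of the block absorb any change in $w^TX$ within time $1/\lambda$, so the direct evidence about this sign is only of order $T\kappa^2/\lambda$. The sign could also be read off from $w$. However, $w$ has about $d$ free signs, and it cannot be learned while $T\lambda\ll d$. With $\lambda\approx\kappa\sqrt d$, both routes are closed until $T\approx\sqrt d/\kappa$.

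\subsection{Construction of the set of candidate rows}

From now on the trajectory is observed on $[0,2T]$, with $T\ge1$. Fix an error level $\delta\le1/4$, and put $\ell=\log(pT/\delta)$ and $R=C_0\sqrt\ell$. A tuning parameter $\varepsilon$ determines a bandwidth and a resolution,
$$
\Omega=\varepsilon^2T,\qquad \rho=\varepsilon^3\sqrt T .
$$
We assume that
\begin{equation}\label{cond}
\varepsilon\le\ell^{-C_1},\qquad T\ge \frac d{\varepsilon^2}\wedge\frac{\sqrt d}{\varepsilon^4}.
\end{equation}
Here $C_0$ and then $C_1$ are sufficiently large absolute constants.

Let $\beta_i=\Theta e_i/\Theta_{ii}$ be the $i$th row, normalized. The residual $\beta_i^TX(t)$ has variance $\sigma_i^2$ at every time, however ill-conditioned $\Theta$ is. This suggests keeping only those sparse vectors whose residual never becomes large. Let $\hat\sigma_j$ be the largest absolute jump of $X_j$ on $[0,T]$, and define
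$$
\cC_i(t)=\Big\{b\in\RR^p:\ \|b\|_0\le d+1,\ \ \sup_{s\le t}|b^TX(s)|\le2R\hat\sigma_i\Big\}.
$$
Let $\cN_i$ be a maximal $\rho$-separated subset of $\cC_i(T)$ in the norm $\hat\sigma_i^{-1}(\sum_j\hat\sigma_j^2b_j^2)^{1/2}$. It is chosen from the data on $[0,T]$. For $b\in\cC_i(T)$, let $\pi b$ be a nearest point of $\cN_i$.

\begin{theorem}[Screening]\label{thm:screen}
Suppose that $E(\Theta)$ has maximum degree at most $d$ and that (\ref{cond}) holds. With probability at least $1-\delta/2$, for all $i$,
$$
\beta_i\in\cC_i(2T)\qquad\text{and}\qquad\log|\cN_i|\le\ell^C\varepsilon^2T .
$$
\end{theorem}

\subsection{Construction of the graph estimator}

The second stage uses the data on $I=(T,2T]$ and the high-pass filtered trajectory
$$
Y(t)=\int_{(0,t]}e^{-\Omega(t-s)}\,dX(s).
$$
For $b,b'\in\cC_i(2T)$, let $g_{b,b'}(t)$ be $(\pi b'-\pi b)^TY(t-)$ clipped to $[-8R\hat\sigma_i,8R\hat\sigma_i]$. The largest evidence against $b$ is
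$$
\Lambda_i(b)=\sup_{b'\in\cC_i(2T)}\Big\{-\int_Ig_{b,b'}\,(dX_i+b^TX\,dt)-\frac14\int_Ig_{b,b'}^2\,dt\Big\}.
$$
Only $|\cN_i|^2$ test functions occur here. Let $\hat\beta_i\in\cC_i(2T)$ minimize $\Lambda_i$ to within $\hat\sigma_i^2$, and put
\begin{equation}\label{Gam}
\hat\Gamma_{ij}=\frac1T\int_I(\hat\beta_i^TY)(\hat\beta_j^TY)\,dt-\frac{\Omega}{2T}\int_I\big\{Y_j(t-)\,dX_i(t)+Y_i(t-)\,dX_j(t)\big\}.
\end{equation}
The target is $\Gamma_{ij}=\sigma_i^2\sigma_j^2\Theta_{ij}$. For unit diagonal, the two terms in (\ref{Gam}) estimate the two parts of
$$
\Theta=\Theta(\Omega I+\Theta)^{-1}\Theta+\Omega(\Omega I+\Theta)^{-1}\Theta .
$$
The first part carries the fast modes and requires the estimated rows. The second carries the slow modes and is read directly from pairs of nearby updates. Finally, define
$$
\hat E=\Big\{\{i,j\}:\ i\ne j,\ |\hat\Gamma_{ij}|\ge\frac{\kappa\,\hat\sigma_i\hat\sigma_j}{8R^2}\Big\}.
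$$

\begin{theorem}[Upper bound]\label{thm:up}
Under the conditions of Theorem \ref{thm:screen}, with probability at least $1-\delta$,
\begin{equation}\label{sup}
\max_{i\ne j}\frac{|\hat\Gamma_{ij}-\Gamma_{ij}|}{\sigma_i\sigma_j}\le\ell^{C}\varepsilon .
\end{equation}
Moreover, there is an absolute constant $C_2$ with the following property. If $\varepsilon=\kappa\ell^{-C_2}$ and
$$
T\ge\ell^{4C_2}\Big(\frac d{\kappa^2}\wedge\frac{\sqrt d}{\kappa^4}\Big),
$$
then $\PP_\Theta(\hat E=E(\Theta))\ge1-\delta$ for every $\Theta\in\cG(p,d,\kappa)$.
\end{theorem}

The entrywise bound (\ref{sup}) needs no lower bound on the edge strengths.

\section{Optimality in the Degree}\label{sec:opt}

Theorem \ref{thm:low} and Theorem \ref{thm:up} with $\delta=1/4$ give the following conclusion at once.

\begin{corollary}\label{cor}
For $1\le d<p$ and $0<\kappa\le c$,
$$
c\Big(\frac{\log p}{\kappa^2}+\frac{\sqrt d}{\kappa\log^C(ed)}\Big)\le T^*(p,d,\kappa)\le\Big(\frac d{\kappa^2}\wedge\frac{\sqrt d}{\kappa^4}\Big)\log^C\Big(\frac p\kappa\Big).
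$$
In particular:
\begin{itemize}
\item[(1)] For fixed $\kappa$, $T^*$ equals $\sqrt d$ up to powers of $\log p$. If $p\le d^{O(1)}$, then $T^*=d^{1/2+o(1)}$.
\item[(2)] For fixed $d$, $T^*$ equals $\kappa^{-2}$ up to powers of $\log(p/\kappa)$.
\end{itemize}
\end{corollary}

\begin{remark}[Comparison with independent samples]
The bound of \cite{wwr} shows that at least $2\{\log\binom pd-1\}/\log\{1+d\kappa/(1-\kappa)\}$ independent samples are necessary. For $p=d^2$ and fixed $\kappa$, this is of order $d$. One sample and one unit of time both supply about $p$ real numbers, yet $d^{1/2+o(1)}$ units of time suffice.
\end{remark}

\begin{remark}[The initial state]
An estimator that succeeds from every deterministic start also succeeds from the stationary one. Hence Theorem \ref{thm:low} applies to arbitrary initialization as well. Theorem \ref{thm:up} extends to any start whose density with respect to $N(0,\Sigma)$ is at most $K$, on replacing $\delta$ by $\delta/K$. We do not prove it for arbitrary starts, which the earlier work cited above can accommodate.
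\end{remark}

\begin{remark}[What remains open]
We determine the exponent of each of $d$ and $\kappa$, but not their joint behavior. When both vary, the two sides of Corollary \ref{cor} differ by a factor of at most $d\wedge\kappa^{-3}$, apart from logarithms. We have not optimized the logarithms. Our estimator uses exhaustive search, and we make no claim about what can be done in polynomial time.
\end{remark}

\section{Proof}\label{sec:proof}

We use Gaussian concentration and the inequalities of Bernstein, Paley--Zygmund and Hanson--Wright in their standard forms; see, e.g., \cite{ver}.

\subsection{Proof of Theorem \ref{thm:low}}

For a pair $e=\{i,j\}$, let $P_e$ be the law of the trajectory on $[0,T]$ under $I+\kappa(e_ie_j^T+e_je_i^T)$, and let $P_0$ be its law under $I$. By the chain rule, $\mathrm{KL}(P_e\|P_0)\le(T+1)\kappa^2/(1-\kappa^2)$. For a successful estimator, some $e$ satisfies $P_0(\hat E=\{e\})\le1/(2p)$, while $P_e(\hat E=\{e\})\ge3/4$. Data processing gives
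$$
\mathrm{KL}(P_e\|P_0)\ge\tfrac34\log(2p)-\log2\ge\tfrac14\log(2p).
$$
This proves the first term. It also proves the second term when $d$ is bounded or $\kappa<d^{-1/2}$.

We may therefore assume that $d$ is large and $d^{-1/2}\le\kappa\le c$. In this subsection, $a\lesssim b$ and $a=\tO(b)$ mean $|a|\le(\log d)^Cb$. The symbol $o(1)$ refers to $d\to\infty$, uniformly in $\kappa$.

\medskip\noindent\textbf{Step 1: two priors.}
Let $m$ be the largest even integer not exceeding $d-3$. Put
$$
\mu=\kappa/\sqrt m,\qquad\lambda=m\mu=\kappa\sqrt m,\qquad T=\frac{\sqrt m}{\kappa(\log d)^{C_*}}\le d,
$$
where $C_*$ is chosen at the end. We use three groups of nodes: $A_1=\{1,2\}$, $A_2=\{3,4\}$ and a group $B$ of size $m$. All other nodes are isolated and are ignored.

Let $u_0,u_1,u_2$ be orthonormal. Assign the vector $\sqrt{1-\mu}\,u_0$ to each node of $B$, and $\sqrt\kappa\,u_0+\sqrt{1-2\kappa}\,u_a$ to each node of $A_a$. Let $K$ be the Gram matrix of these $m+4$ vectors. For a sign $\varsigma\in\{\pm1\}$, define $w$ by
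$$
w_1=-w_2=\sqrt\kappa,\qquad w_3=-w_4=\varsigma\sqrt\kappa,
$$
and let $w_B$ be uniform among the vectors in $\{\pm\sqrt\mu\}^m$ whose entries sum to zero. Then $Kw=0$, and $\Theta^w=K+ww^T$ has unit diagonal.

The entries of $\Theta^w$ between $A_1$ and $A_2$ are $0$ or $2\kappa$, and $\Theta^w_{13}=(1+\varsigma)\kappa$. All other entries are at least $2\kappa$. With $\vartheta=d^{-5}$, the matrix $\tilde\Theta^w=(1-\vartheta)\Theta^w+\vartheta I$ therefore belongs to $\cG(p,d,\kappa)$, and its graph determines $\varsigma$. It suffices to show that, for each $\varsigma$, the mixture over $w_B$ of the laws of the trajectory is within $o(1)$ in total variation of a law $Q$ that does not depend on $\varsigma$.

\medskip\noindent\textbf{Step 2: the reference law.}
Let $P_w$ be the law of the process that starts from $N(0,(\tilde\Theta^w)^{-1})$ but is updated according to $\Theta^w$. The divergence of the stationary law under $\tilde\Theta^w$ from $P_w$ is
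$$
\tfrac12T\vartheta^2\,\EE\|(I-\Theta^w)X(0)\|^2\le\tfrac12T\vartheta(d+1)^3=o(1).
$$
So we may work with $P_w$.

At a state $x$, let $f_G$ be the common value of $(Kx)_i$ on the group $G$. Under $P_w$, an update of $i\in G$ adds $y-f_G$ to $x_i$, where $y\sim N(-w_iw^Tx,1)$. Under $Q$, we start from the centered Gaussian law with precision $(1-\vartheta)K+\vartheta I$, and we draw $y$ from the density $q_i$ of $N(0,1+w_i^2)$. The law $Q$ does not depend on the signs of $w$. Let $L_t(w)$ be the likelihood ratio of $P_w$ to $Q$ up to time $t$.

Put $r_d=10\sqrt{\log d}$. Let $\cE_w$ be the event that each of the four processes $v\in\{w^TX,f_B,f_{A_1},f_{A_2}\}$ satisfies
$$
\sup_{t\le T}|v(t)|\le r_d,\qquad\int_0^Te^{v(t)^2/8}\,dt\le T\log d .
$$
Under the stationary law for $\tilde\Theta^w$, and given the schedule, each $v(t)$ is centered Gaussian with variance at most $2$. A union bound over the updates and Markov's inequality give $P_w(\cE_w)=1-o(1)$.

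Fix $\varsigma$, and let $w,w'$ be independent draws from the prior. Write
$$
\omega=w_B^Tw_B'/\lambda,\qquad\eta=|\omega|+m^{-1/2},\qquad z=w^Tx,\quad z'=w'^Tx,\quad\zeta=f_B .
$$
A Gaussian integral that uses $Kw=Kw'=0$ gives
\begin{equation}\label{init}
\EE_Q[L_0(w)L_0(w')]=(1-\varrho^2)^{-1/2},\qquad\varrho=\frac{(1-\vartheta)(\lambda\omega+4\kappa)}{\vartheta+(1-\vartheta)(\lambda+4\kappa)} .
\end{equation}
Since $|\varrho|\le4\eta$, this is $1+o(1)$ when $|\omega|\le1/\log d$. It is always at most $d^3$.

\medskip\noindent\textbf{Step 3: a test function.}
Let $\phi$ be the standard normal density. Under $Q$, the drift of $L_t(w)L_t(w')F(X(t))$ is $L_t(w)L_t(w')\cA F(X(t))$, where
$$
\cA F(x)=\sum_i\left\{\int\frac{\phi(y+w_iz)\phi(y+w_i'z')}{q_i(y)}F\big(x+(y-(Kx)_i)e_i\big)\,dy-F(x)\right\}.
$$
Let $W=\exp\{C\kappa(z^2+z'^2+\sum_Gf_G^2)\}$. The constant in $W$ may increase from line to line.

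\begin{lemma}\label{lem:F}
There is a function $F$ with $\sup|F-1|\le1/\log d$ such that $\cA F\le(\log d)^C\lambda\eta^2W$ whenever $|z|$, $|z'|$ and all the $|f_G|$ are at most $r_d$.
\end{lemma}

\begin{proof}
For a node $i$, put $t=w_i$ and $s=w_i'/w_i\in\{\pm1\}$. The weight in the integral above is $\phi(y)H$, where
$$
H=\sqrt{1+t^2}\exp\Big\{-ty(z+sz')-\frac{t^2(z^2+z'^2)}2-\frac{t^2y^2}{2(1+t^2)}\Big\}.
$$
The update moves $(z,z')$ to $(z,z')+t(y-f_G)(1,s)$. If $i\in B$, it moves $\zeta$ to $y+t^2(\zeta-y)$.

Both $w$ and $w'$ sum to zero on each group. Hence, within a group and for a given $s$, the two signs of $t$ occur equally often, and odd powers of $t$ cancel in the sum. The mean of $s$ is $\omega$ on $B$, and $s=1$ on $A_1\cup A_2$.

\emph{(a) The constant function.} Direct integration gives $\int\phi H\,dy=\mathsf M_{sr}(z,z')$, where $r=t^2/(1+t^2)$ and
$$
\mathsf M_r(z,z')=\frac1{\sqrt{1-r^2}}\exp\Big\{\frac{2rzz'-r^2(z^2+z'^2)}{2(1-r^2)}\Big\}
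$$
is Mehler's kernel. It satisfies $\cO\mathsf M_r=-2r\,\partial_r\mathsf M_r$, where $\cO=\nabla^2-z\partial_z-z'\partial_{z'}$ and $\nabla^2=\partial_z^2+\partial_{z'}^2$. With $r_B=\mu/(1+\mu)$ and $r_A=\kappa/(1+\kappa)$, define for $u\in[0,1]$
$$
V_u=m\Big(\frac{\mathsf M_{ur_B}+\mathsf M_{-ur_B}}2-1\Big)+m\omega\,\frac{\mathsf M_{ur_B}-\mathsf M_{-ur_B}}2+4(\mathsf M_{ur_A}-1).
$$
Then $\cA1=V_1$.

Expand the three terms in $r$. On $[-3r_d,3r_d]^2$, the function $V_u$ and its derivatives in $(z,z')$ of order at most four are
\begin{equation}\label{Vbd}
\tO\Big(u\big\{\lambda\mu+\lambda|\omega|+\kappa e^{C\kappa(z^2+z'^2)}\big\}\Big).
\end{equation}
Since $\mu\le\eta$ and $\kappa\le\lambda\eta$, we get $\cA1\lesssim\lambda\eta W$. If $|\omega|>(\log d)^{-C'}$ for an absolute constant $C'$, then $F=1$ proves the lemma. From now on assume that $|\omega|\le(\log d)^{-C'}$, with $C'$ large.

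\emph{(b) The first correction.} Let $\chi$ be a smooth cutoff with bounded derivatives, equal to $1$ on $[-2r_d,2r_d]^2$ and to $0$ outside $[-3r_d,3r_d]^2$. Put
$$
h=\frac{\chi}{2\lambda}\int_0^1V_u\,\frac{du}u .
$$
At the states considered in the lemma, $\lambda\cO h=-V_1$. By (\ref{Vbd}), $h$ and its derivatives of order at most four are $\tO(\eta e^{C\kappa(z^2+z'^2)})$ everywhere. Because $\kappa/\lambda=m^{-1/2}$ and $\kappa\le c$, they are also $\tO(|\omega|+d^{-1/4})$.

Expand $\int\phi H\,h(z+t(y-f_G),z'+st(y-f_G))\,dy$ in $t$. The constant term is $h$. With $\partial=\partial_z+s\partial_{z'}$, the coefficient of $t^2$ is
$$
szz'h-(z+sz')\partial h+\tfrac12(1+f_G^2)\partial^2h=\cO h+\tfrac12(f_G^2-1)\nabla^2h+s\,\tO(\eta W),
$$
where the factor multiplying $s$ does not depend on $s$. For $t^2\le\kappa$, the derivatives of the integral in $t$ of order at most four are $\tO(\eta W)$. Summing over $B$ and over the four other nodes, we obtain
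$$
\cA h=\lambda\cO h+\tfrac\lambda2(\zeta^2-1)\nabla^2h+\tO\big(\{\lambda|\omega|+\lambda\mu+\kappa\}\eta W\big).
$$

\emph{(c) The second correction.} Let $a(\zeta)$ be a smooth function that equals $\zeta^2-1$ on $[-2r_d,2r_d]$ and is $\tO(1)$ together with its first two derivatives. Then $\int a\phi=O(d^{-5})$. Put $k=\frac\mu2a(\zeta)\nabla^2h$.

For a node of $B$, the integral in $\cA k$ equals $\frac\mu2\nabla^2h\int a\phi$ at $t=0$. Its even part changes by $\tO(\mu^2\eta W)$ as $t^2$ increases to $\mu$. The four other nodes contribute $\tO(\mu\eta W)$ in total. Hence
$$
\cA k=-\tfrac\lambda2(\zeta^2-1)\nabla^2h+\tO\big(\{\lambda\mu+\mu\}\eta W\big).
$$

Take $F=1+h+k$. If $C'$ is large enough, then $\sup|F-1|\le1/\log d$. In $\cA F$ the main terms cancel. Each of $\lambda|\omega|$, $\lambda\mu$, $\kappa$ and $\mu$ is at most $\lambda\eta$, so $\cA F=\tO(\lambda\eta^2W)$.
\end{proof}

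\noindent\textbf{Step 4: the second moment.}
By Lemma \ref{lem:F}, the process
$$
L_t(w)L_t(w')F(X(t))\exp\Big\{-2(\log d)^C\lambda\eta^2\int_0^tW\,ds\Big\},
$$
set to zero once one of $|z|,|z'|,|f_G|$ exceeds $r_d$, is a nonnegative supermartingale under $Q$.

If $c$ is small enough, then $W\le\sum_ve^{v^2/8}$, where $v$ runs over the five variables in $W$. Thus $\int_0^TW\,dt\le5T\log d$ on $\cE_w\cap\cE_{w'}$. Also $T\lambda\eta^2\le2(m\omega^2+1)(\log d)^{-C_*}$. For $C_*$ large, this and (\ref{init}) give
$$
\EE_Q\big[L_T(w)L_T(w')1_{\cE_w}1_{\cE_{w'}}\big]\le(1+o(1))\big(1+d^31\{|\omega|>1/\log d\}\big)\exp\Big(\frac{m\omega^2}{\log d}\Big).
$$
The overlap $\omega$ is a centered and rescaled hypergeometric variable, so $\PP(|\omega|\ge x)\le2e^{-mx^2/4}$ by \cite{hoe}. The right side therefore has mean $1+o(1)$.

It follows that $\bar L=\EE_w[L_T(w)1_{\cE_w}]$ satisfies $\EE_Q\bar L=1-o(1)$ and $\EE_Q\bar L^2\le1+o(1)$. So $\EE_Q|\bar L-1|=o(1)$. The truncation removed mass $o(1)$, and hence both mixtures are within $o(1)$ of $Q$. An estimator with success probability $3/4$ would force their distance to be at least $1/2$. \qed

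\subsection{Preliminaries for the upper bounds}

The definitions of the procedure respect rescaling of the coordinates. We may therefore assume in the analysis that $\Theta_{jj}=1$ for all $j$, so that $\beta_i=\Theta e_i$ and $\Gamma=\Theta$.

From here on, $a\lesssim b$ and $a=\tO(b)$ mean $|a|\le\ell^Cb$, where $C$ does not depend on $C_1$. An event is \emph{likely} if its probability is at least $1-e^{-10\ell}$. We intersect only a bounded number of families of likely events, each with at most $2p^2$ members, so the total failure probability is below $\delta/2$. Condition (\ref{cond}) implies
\begin{equation}\label{cons}
\Omega\ge1,\qquad\rho\ge1/T,\qquad T\Omega\ge d,\qquad\frac d{1\vee\rho^2}\le\varepsilon^2T,\qquad T\ge\ell^{2C_1}.
\end{equation}

Put $Z=\Theta X$. An update of node $i_s$ at time $s$ has the jump $\Delta_s=\xi_s-Z_{i_s}(s-)$. The process $M(t)=X(t)-X(0)+\int_0^tZ\,ds$ is a martingale, and
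\begin{equation}\label{duh}
X(t)=e^{-t\Theta}X(0)+\int_0^te^{-(t-s)\Theta}\,dM(s).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $X(0)$ be stationary or zero, and condition on the schedule. Then $X(t)$ is centered Gaussian with covariance at most $\Sigma$, and the vector $\Delta$ of all jumps is centered Gaussian with covariance at most $4I$. In the stationary case each jump has variance $2$.
\end{lemma}

\begin{proof}
Each update preserves $N(0,\Sigma)$ and acts monotonically on covariances. This gives the first and the last claims.

Index the updates in time order. Let $D$ be lower triangular with $D_{ts}=\Theta_{i_ti_s}$ for $s\le t$. Then $D\Delta=\xi-(Z_{i_t}(0))_t$. The covariance of the right side is at most $I+(\Theta_{i_si_t})_{s,t}=D+D^T$. So $\mathrm{Cov}(\Delta)\preceq D^{-1}+D^{-T}$. Finally, $D+D^T\succeq I$ implies $\|D^{-1}\|\le2$.
\end{proof}

Let $\cE$ be the event on which the following hold.
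\begin{itemize}
\item[(E1)] Each node is updated at most $C\ell$ times in every unit interval within $[0,2T]$.
\item[(E2)] All $|\xi_s|\le R$, and $\|e^{-\tau\Theta}Z(s)\|_\infty\le R$ for all $\tau,s\in[0,2T]$.
\item[(E3)] $1/2\le\hat\sigma_j\le2R$ for all $j$.
\end{itemize}
This event is likely. Indeed, (E1) is a Poisson tail bound. For (E2), each coordinate of $e^{-\tau\Theta}Z(s)$ has conditional variance at most $1$. We take a union bound over the updates and over a grid of mesh $e^{-C\ell}$ in $\tau$, and we use $\|\Theta\|\le p$ between grid points. The upper bound in (E3) follows from (E2). For the lower bound, each node is likely updated at least $T/2$ times in $[0,T]$, and each jump exceeds $1/2$ in absolute value with conditional probability at least $1/2$.

On $\cE$ we have $|Y_j|\lesssim1$ and $\int_0^{2T}|Y_j|\,dt\lesssim T/\Omega$.

\begin{lemma}\label{lem:bern}
Let $J$ be a predictable $\RR^p$-valued process with $\|J\|_\infty\le K$ on $\cE$. Let $0<\theta\le1/(KR)$ and $y>0$. Outside an event of probability $2e^{-y}$, we have on $\cE$
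$$
\Big|\int J^TdM\Big|\le3\theta R^2\int\|J\|^2dt+\frac y\theta .
$$
If $J$ vanishes on $[0,T]$, the same holds conditionally on the path up to time $T$.
\end{lemma}

\begin{proof}
Multiply $J$ by the predictable indicator of $\{\|J\|_\infty\le K,\ \|Z(t-)\|_\infty\le R\}$. This changes nothing on $\cE$. If $|v|R\le1$ and $|z|\le R$, then $\EE e^{v(\xi-z)}-1+vz\le3v^2R^2$. Hence $\exp\{\pm\theta\int J^TdM-3\theta^2R^2\int\|J\|^2dt\}$ are supermartingales, and Markov's inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:screen}}

On $\cE$ we have $|\beta_i^TX|=|Z_i|\le R\le2R\hat\sigma_i$, so $\beta_i\in\cC_i(2T)$.

Let $b\in\cC_i(T)$. At the largest jump of $X_j$, the process $b^TX$ jumps by $|b_j|\hat\sigma_j$. Therefore, with $B_0=16R^2$,
$$
\|b\|_\infty\le B_0,\qquad\sup_{s\le T}|b^TX(s)|\le B_0/4 .
$$
Also, the points of $\cN_i$ are $\rho/(4R)$-separated in the Euclidean norm.

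Let $\mathcal D$ be the set of $(d+1)$-sparse vectors with entries in $[-B_0,B_0]$ on a grid of mesh $e^{-C\ell}$. Then $\log|\mathcal D|\le Cd\ell$. Put $B=5B_0$ and $\Omega_0=\{\rho/(50RB)\}^2$. If $\Omega_0<1$, then $\rho\lesssim1$. In this case $\log|\cN_i|\le\log|\mathcal D|\lesssim d/(1\vee\rho^2)$, and (\ref{cons}) finishes the proof.

Assume now that $\Omega_0\ge1$. Put $h=1/\Omega_0$ and $G=(\Omega_0I+\Theta)^{-1}$.

\begin{lemma}\label{lem:ball}
If $\|b\|_\infty\le\|b\|_G$, then from every initial state
$$
\PP\big(|b^T\{X(h)-X(0)\}|\ge\|b\|_G/4\big)\ge c .
$$
\end{lemma}

\begin{proof}
Given the initial state and the schedule, $b^TX(h)$ is Gaussian. Its variance $V$ does not depend on the initial state, so we compute it for $X(0)=0$. The coordinates of $M$ are orthogonal, and their predictable variations grow at the rates $1+Z_k^2\ge1$. By (\ref{duh}),
$$
\EE V\ge\int_0^h\|e^{-s\Theta}b\|^2ds\ge\tfrac12\|b\|_G^2 .
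$$

Write $b=b'+b''$, where $b'$ is the projection of $b$ on the eigenvectors of $\Theta$ with eigenvalue at most $\Omega_0$. Then $h\|b'\|^2\le2\|b\|_G^2$ and $\|b''\|_\Sigma^2\le2\|b\|_G^2$. Since $\Theta_{jj}=1$, we have $\|b''\|_\infty\le\|b''\|_\Sigma$, and so $\|b'\|_\infty\le3\|b\|_G$. Lemma \ref{lem:gauss} gives
$$
\sqrt V\le2\Big(\sum_jb_j'^2N_j\Big)^{1/2}+\|b''\|_\Sigma ,
$$
where the update counts $N_j$ are independent Poisson variables with mean $h$. The sum has second moment $(h\|b'\|^2)^2+h\sum_jb_j'^4\le C\|b\|_G^4$. Thus $\EE V^2\le C\|b\|_G^4$.

By the Paley--Zygmund inequality, $\PP(V\ge\|b\|_G^2/4)\ge c$. A Gaussian variable with variance $V$ exceeds $\sqrt V/2$ in absolute value with probability at least $1/2$, whatever its mean.
\end{proof}

Divide $[0,T]$ into $\lfloor T\Omega_0\rfloor$ windows of length $h$. Fix $b^\circ\in\mathcal D$ with $\|b^\circ\|_G>4B_0$. By Lemma \ref{lem:ball} and the Markov property, the probability that all increments of $b^{\circ T}X$ over these windows are at most $B_0$ in absolute value is at most $(1-c)^{\lfloor T\Omega_0\rfloor}$.

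By (\ref{cons}), $T\Omega_0\ge d/(50RB\varepsilon)^2$, which exceeds any fixed multiple of $d\ell$ once $C_1$ is large. So it is likely that every such $b^\circ$ has an increment larger than $B_0$. On $\cE$, rounding $b\in\cC_i(T)$ to $\mathcal D$ changes each increment, and also $\|b\|_G$, by at most $1$. It follows that
$$
\cC_i(T)\subseteq\cB:=\{b:\ \|b\|_0\le d+1,\ \|b\|_\infty\le B,\ \|b\|_G\le B\}.
$$

It remains to cover $\cB$. Put $r_0=12B\sqrt{\Omega_0}$, which is less than $\rho/(4R)$. For an integer $k\ge0$, let $r=2^kr_0$ and $\lambda=r^2/(128B^2)\ge4^k\Omega_0$. Let $P$ project on the eigenvectors of $\Theta$ with eigenvalue above $\lambda$. Then $P_{jj}\le\Theta_{jj}/\lambda=1/\lambda$. For $b,b'\in\cB$,
$$
\|(I-P)(b-b')\|^2\le(\Omega_0+\lambda)\|b-b'\|_G^2\le r^2/16 .
$$

Let $S$ be an $r/2$-separated subset of $\cB$ within distance $r$ of a point $b_0\in\cB$. By the last display, $PS$ is $r/4$-separated. Sudakov's minoration states that a finite $a$-separated set $S'$ satisfies $\EE\max_{u\in S'}u^T\gamma\ge ca\sqrt{\log|S'|}$, where $\gamma\sim N(0,I)$. Hence
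$$
cr\sqrt{\log|S|}\le\EE\max_{b\in S}(b-b_0)^TP\gamma\le\sqrt{2d+2}\;r\,\EE\|P\gamma\|_\infty\le Cr\sqrt{d\ell/\lambda}.
$$
So the part of $\cB$ within distance $r$ of $b_0$ is covered by $\exp\{Cd\ell/(4^k\Omega_0)\}$ balls of radius $r/2$ with centers in $\cB$.

Iterating from large $k$ down to $k=0$, we cover $\cB$ by $\exp(Cd\ell/\Omega_0)$ balls of radius $r_0/2$. Each of them contains at most one point of $\cN_i$. Thus $\log|\cN_i|\lesssim d/\rho^2\le\varepsilon^2T$. \qed

\subsection{Proof of Theorem \ref{thm:up}}

Put $\bar X=X-Y$. Then $\bar X(0)=X(0)$ and $d\bar X/dt=\Omega Y$, so $\bar X(t)$ is a weighted average of past states. For $u,v\in\RR^p$, the product rule gives
\begin{equation}\label{parts}
\int_I\big\{(u^TX)(v^TY)+(v^TX)(u^TY)\big\}dt=2\int_I(u^TY)(v^TY)\,dt+\frac1\Omega\Big[(u^T\bar X)(v^T\bar X)\Big]_T^{2T}.
\end{equation}
The first lemma below controls the error of rounding to the net. The second identifies the mean of (\ref{Gam}).

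\begin{lemma}\label{lem:l1}
It is likely that $\int_0^{2T}|u^TY|\,dt\lesssim T\|u\|/\sqrt\Omega$ for all $u$ with $\|u\|_0\le2d+2$.
\end{lemma}

\begin{proof}
Condition on a schedule that satisfies (E1), and fix a unit vector $u$. Then $\sum_su_{i_s}^2\lesssim T$. By Lemma \ref{lem:gauss},
$$
\int_0^{2T}\mathrm{Var}(u^TY(t))\,dt\le\frac2\Omega\sum_su_{i_s}^2\lesssim\frac T\Omega .
$$
So the integral in the lemma has mean $\tO(T/\sqrt\Omega)$.

As a function of $\Delta$, this integral is Lipschitz with constant $\Omega^{-1}(\sum_su_{i_s}^2)^{1/2}\lesssim\sqrt T/\Omega$. Since $\mathrm{Cov}(\Delta)\preceq4I$, Gaussian concentration bounds its deviation by $\tO(\sqrt{dT}/\Omega)$ with probability $1-e^{-Cd\ell}$. By (\ref{cons}), this deviation is $\tO(T/\sqrt\Omega)$. The integral is a seminorm in $u$, so a union bound over $1/2$-nets of the unit spheres of all supports completes the proof.
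\end{proof}

\begin{lemma}\label{lem:pair}
Let $\psi=(\Omega I+\Theta)Y$. For each $i,j$ and $t_1\in\{T,2T\}$, outside the complement of a likely event we have on $\cE$
$$
\int_0^{t_1}Z_i\psi_j\,dt=t_1\Theta_{ij}+\tO(\sqrt{T\Omega}).
$$
\end{lemma}

\begin{proof}
For $s\le t$, write $Z_i(t|s)$ and $\psi_j(t|s)$ for the conditional expectations given the path up to time $s$. By (\ref{duh}), these are martingales in $s$ with increments $k(t-s)^TdM(s)$ and $k'(t-s)^TdM(s)$, where
$$
k(\tau)=\Theta e^{-\tau\Theta}e_i,\qquad k'(\tau)=m_\tau(\Theta)e_j,\qquad m_\tau(\theta)=(\Omega+\theta)\frac{\Omega e^{-\Omega\tau}-\theta e^{-\theta\tau}}{\Omega-\theta},
$$
and $m_\tau$ is extended by continuity to $\theta=\Omega$.

The spectral measure of $\Theta$ at any $e_i$ has mass one and mean one. Hence $\|k(\tau)\|\le\tau^{-1/2}\wedge\tau^{-1}$ and $\int_0^\infty\|k\|^2d\tau=1/2$. Treating $\theta\in[\Omega/2,2\Omega]$ by the mean value theorem, we also find $|m_\tau(\theta)|\le C(\Omega e^{-\Omega\tau/4}+\theta e^{-\theta\tau})$. Therefore
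\begin{equation}\label{ker}
\int_0^{2T}(\|k\|+\|k'\|)\,d\tau\lesssim1,\qquad\int_0^\infty\|k'\|^2d\tau\le C\Omega,\qquad\int_0^\infty k^Tk'\,d\tau=\frac{\Theta_{ij}}2 .
\end{equation}
The last identity follows from $\int_0^\infty e^{-\theta\tau}m_\tau(\theta)\,d\tau=1/2$.

Note that $\psi_j=\Omega Y_j+Z_j-(\Theta\bar X)_j$. On $\cE$, condition (E2) then gives
\begin{equation}\label{pred}
|Z_i(t|s)|\le R,\qquad|\psi_j(t|s)|\le\Omega e^{-\Omega(t-s)}|Y_j(s)|+3R .
\end{equation}

Apply the product rule to $Z_i(t|s)\psi_j(t|s)$ in $s$, and integrate over $t$. We obtain
\begin{equation}\label{three}
\int_0^{t_1}Z_i\psi_j\,dt=\int_0^{t_1}Z_i(t|0)\psi_j(t|0)\,dt+\int_0^{t_1}J^TdM+\sum_{s\le t_1}K_{i_s}(t_1-s)\Delta_s^2,
\end{equation}
where
$$
J(s)=\int_0^{t_1-s}\big\{Z_i(s+\tau|s-)k'(\tau)+\psi_j(s+\tau|s-)k(\tau)\big\}d\tau,\qquad K_l(u)=\int_0^uk_lk_l'\,d\tau .
$$

For the first term of (\ref{three}), $\int_0^\infty Z_i(t|0)^2dt$ is a nonnegative Gaussian quadratic form with mean $1/2$, so it is likely $\tO(1)$. Since $Y(0)=0$, the Cauchy--Schwarz inequality and (\ref{pred}) bound this term by $\tO(\sqrt T)$.

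For the second term, (\ref{ker}) and (\ref{pred}) give on $\cE$
$$
\|J\|\lesssim1+\int_0^\infty\Omega e^{-\Omega\tau}\tau^{-1/2}d\tau\lesssim\sqrt\Omega .
$$
Lemma \ref{lem:bern}, with $1/\theta=\ell^C\sqrt{T\Omega}$, bounds this term by $\tO(\sqrt{T\Omega})$.

For the third term, put $a_l=\int_0^\infty|k_lk_l'|\,d\tau$. Then $|K_l|\le a_l$ and $\sum_la_l\le C\sqrt\Omega$. Given a schedule that satisfies (E1), Lemma \ref{lem:gauss} and the Hanson--Wright inequality show that the term is likely within $\tO((\sum_sa_{i_s}^2)^{1/2})=\tO(\sqrt{T\Omega})$ of $2\sum_sK_{i_s}(t_1-s)$. By Bernstein's inequality for Poisson processes, this sum is likely within $\tO(\sqrt{T\Omega})$ of
$$
2\int_0^{t_1}\sum_lK_l(u)\,du=t_1\Theta_{ij}-2\int_0^{t_1}\int_u^\infty k^Tk'\,d\tau\,du .
$$
The inner integral is at most $C\sqrt{\Omega/u}$ in absolute value, by the Cauchy--Schwarz inequality. So the double integral is $O(\sqrt{T\Omega})$.
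\end{proof}

We now work on $\cE$ and on the events of Theorem \ref{thm:screen} and of Lemmas \ref{lem:l1} and \ref{lem:pair}.

\medskip\noindent\textbf{Step 1: the Bonferroni correction.}
Given the path up to time $T$, the test functions for node $i$ form a family of at most $|\cN_i|^2$ predictable processes, each bounded by $16R^2$. Apply Lemma \ref{lem:bern} conditionally, with $\theta=1/(24R^3)$ and $y=2\log|\cN_i|+C\ell$. It is likely that every test function $g$ satisfies
\begin{equation}\label{bon}
\Big|\int_Ig\,dM_i\Big|\le\frac18\int_Ig^2dt+\ell^C\varepsilon^2T .
\end{equation}

\medskip\noindent\textbf{Step 2: the estimated rows.}
We have $-(dX_i+b^TX\,dt)=(\beta_i-b)^TX\,dt-dM_i$. So (\ref{bon}) gives $\Lambda_i(\beta_i)\le\ell^C\varepsilon^2T$, and the same bound holds for $\Lambda_i(\hat\beta_i)$ with a larger $C$.

Put $u=\beta_i-\hat\beta_i$ and $g=g_{\hat\beta_i,\beta_i}$. Taking $b'=\beta_i$ in the supremum and using (\ref{bon}) again, we get
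\begin{equation}\label{basic}
\int_Ig\,u^TX\,dt-\frac38\int_Ig^2dt\le\ell^C\varepsilon^2T .
\end{equation}
Both $\beta_i$ and $\hat\beta_i$ lie in $\cC_i(2T)$, so $|u^TX|\le4R\hat\sigma_i$ and $|u^TY|\le8R\hat\sigma_i$. Clipping therefore does not increase the distance to $u^TY$. By Lemma \ref{lem:l1},
$$
\int_I|g-u^TY|\,dt\le\int_I\big\{|(\pi\beta_i-\beta_i)^TY|+|(\pi\hat\beta_i-\hat\beta_i)^TY|\big\}dt\lesssim\frac{T\rho}{\sqrt\Omega}=\varepsilon^2T .
$$
Hence we may replace $g$ by $u^TY$ in (\ref{basic}) at a cost of $\tO(\varepsilon^2T)$. By (\ref{parts}), $\int_I(u^TY)(u^TX)\,dt=\int_I(u^TY)^2dt+\tO(1)$. We conclude that
\begin{equation}\label{row}
\frac1T\int_I\{(\hat\beta_i-\beta_i)^TY\}^2dt\lesssim\varepsilon^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: the entries.}
The processes $\hat\beta_i^TY$ and $\beta_i^TY$ are $\tO(1)$. By (\ref{row}), the Cauchy--Schwarz inequality and (\ref{parts}), the first term of (\ref{Gam}) equals
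$$
\frac1{2T}\int_I\big\{Z_i(\Theta Y)_j+Z_j(\Theta Y)_i\big\}dt+\tO(\varepsilon).
$$
For the second term, write $dX_i=-Z_i\,dt+dM_i$. On $\cE$ we have $|Y_j|\lesssim1$ and $\int_IY_j^2dt\lesssim T/\Omega$. Lemma \ref{lem:bern}, with $1/\theta=\ell^C/\varepsilon$, shows that likely $\int_IY_j(t-)\,dM_i\lesssim1/\varepsilon$. After multiplication by $\Omega/T=\varepsilon^2$, this is $\tO(\varepsilon)$. Adding the two terms and applying Lemma \ref{lem:pair}, we obtain
$$
\hat\Gamma_{ij}=\frac1{2T}\int_I(Z_i\psi_j+Z_j\psi_i)\,dt+\tO(\varepsilon)=\Theta_{ij}+\tO\big(\sqrt{\Omega/T}+\varepsilon\big)=\Theta_{ij}+\tO(\varepsilon).
$$
This proves (\ref{sup}).

By (E3), the threshold in $\hat E$ lies between $\kappa/(32R^2)$ and $\kappa/2$. If $\varepsilon=\kappa\ell^{-C_2}$ with $C_2\ge C_1$ large, then the assumption on $T$ implies (\ref{cond}), and the error in (\ref{sup}) is below $\kappa/(32R^2)$. Every edge then passes the threshold and no other pair does. \qed

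\end{document}
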